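\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\vol}{\mathrm{vol}}

\title{\textbf{The optimal range of exponents in a family of sharp integral inequalities on the ball}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp extension inequalities of Hang--Wang--Yan and of S.~Chen on the unit ball concern conformally invariant exponents. We extend each of them to a family of sharp inequalities reaching down to $p=1$, and we find all optimizers. For Chen's parameter $a\leq 0$, which covers the harmonic and the poly-harmonic extensions, we determine exactly the pairs $(p,q)$ for which the normalized extension is a contraction from $L^p$ to $L^q$. The proof rests on a new isoperimetric inequality, with a moment term, in hyperbolic space with a radial density.
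\end{abstract}

\section{\textbf{Introduction}}

This paper is about the $L^p\to L^q$ norms of the Poisson-type operators studied by S.~Chen \cite{Chen}. He found the norm and the optimizers at one pair of exponents $(p_*,q_*)$, where the problem is conformally invariant. We ask for which other pairs the constant functions are optimal. The difficult range is $p<p_*$. There the invariance is lost, and interpolation does not give the right exponents.

Throughout, $B_n$ is the unit ball of $\mathbf{R}^n$ with $n\geq2$, $d\xi$ is the surface measure on $\partial B_n$ normalized to have mass one, and $\|f\|_p$ is the norm in $L^p(\partial B_n,d\xi)$. Functions are real valued. We begin with the harmonic case, which needs no further notation.

\begin{corollary}
Let $1<p<\infty$ and $1\leq q<\infty$. The inequality
\begin{equation}\label{harm}
\Big(\frac1{|B_n|}\int_{B_n}|u|^q\,dx\Big)^{\frac1q}\leq\Big(\int_{\partial B_n}|u|^p\,d\xi\Big)^{\frac1p}
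\end{equation}
holds for all harmonic $u\in C(\overline{B_n})$ if and only if
\begin{equation}\label{harmrange}
q\leq\min\Big\{\frac{np}{n-1},\ 1+\frac{n+2}{n}(p-1)\Big\}.
\end{equation}
In this range it also holds for nonnegative subharmonic $u\in C(\overline{B_n})$. In the plane the condition is $q\leq 2p-1$.
\end{corollary}

For $2-n\leq a<1$ put
$$m=n-1,\qquad s=\frac{n-a}2,\qquad b=\frac{n-2+a}{2},\qquad p_*=\frac mb,\qquad q_*=\frac nb .$$
Thus $s+b=m$, and $p_*=q_*=\infty$ if $b=0$. Written on the ball, Chen's operator is
$$\widetilde P_af(x)=c_{n,a}\int_{\partial B_n}\frac{(1-|x|^2)^{1-a}}{|x-\xi|^{n-a}}f(\xi)\,d\xi ,$$
where the value of $c_{n,a}>0$ will not matter. Set
$$h_a=\widetilde P_a1,\qquad Q_af=\frac{\widetilde P_af}{h_a},\qquad \rho_a(x)=(1-|x|^2)\Big(\frac{h_a(x)}{h_a(0)}\Big)^{1/b}.$$
For $b=0$ we define $\rho_a$ as the limit of this expression, which exists by Lemma 1. For $\beta>0$ let $\mu_{a,\beta}$ be the probability measure on $B_n$ proportional to $\rho_a^{m+\beta}(1-|x|^2)^{-n}dx$.

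If $b>0$, then $\mu_{a,1}$ is proportional to $h_a^{q_*}dx$, so the inequality of \cite[Theorem 1]{Chen} reads
\begin{equation}\label{chen}
\|Q_af\|_{L^{q_*}(\mu_{a,1})}\leq\|f\|_{p_*}.
\end{equation}
The operator $Q_0$ is the harmonic extension, and $\mu_{0,\beta}$ is proportional to $(1-|x|^2)^{\beta-1}dx$. Finally define
$$q(p,\beta)=p+\beta\min\Big\{\frac p{n-1},\ \frac{2(p-1)}{n-a}\Big\}.$$
The second entry is the smaller one exactly when $p<p_*$, and $q(p_*,1)=q_*$.

\begin{theorem}
Let $2-n\leq a<1$, $\beta>0$, $1<p<\infty$ and $1\leq q<\infty$. Assume that $a\leq0$ or that $p\geq p_*$. Then
\begin{equation}\label{main}
\|Q_af\|_{L^q(\mu_{a,\beta})}\leq\|f\|_p\qquad\text{for all }f\in L^p(\partial B_n)
\end{equation}
if and only if $q\leq q(p,\beta)$. In this range only the constants give equality, with one exception: if $p=p_*$ and $q=q(p_*,\beta)$, the optimizers are the functions $c|\xi-x_0|^{-2b}$ with $x_0\in B_n$.
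\end{theorem}

So \eqref{chen} sits at the corner of a region bounded by two lines. The next theorem concerns the original operator and Lebesgue measure. It covers in particular the case $a>0$, $p<p_*$, which Theorem 1 leaves out.

\begin{theorem}
Let $2-n<a<1$, $1<p<\infty$ and $1<q\leq q(p,1)$, and assume $a(q_*-q)\geq0$. Then
\begin{equation}\label{leb}
\|\widetilde P_af\|_{L^q(B_n)}\leq\|\widetilde P_a1\|_{L^q(B_n)}\|f\|_p\qquad\text{for all }f\in L^p(\partial B_n).
\end{equation}
If $(p,q)\neq(p_*,q_*)$, only the constants give equality. On the other hand, \eqref{leb} is false if $a<0$, $1<p<p_*$ and $q=q(p,1)$.
\end{theorem}

For every $a$ in Chen's range, his inequality therefore continues along the whole segment from $(p_*,q_*)$ to $(1,1)$. It does so in the form \eqref{main} if $a\leq0$ and in the form \eqref{leb} if $a\geq0$. Two questions are not settled here: whether \eqref{main} holds up to $q(p,\beta)$ when $0<a<1$ and $p<p_*$, and what the full range of \eqref{leb} is when $a\ne0$.

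\section{\textbf{Some related literature}}

Hang, Wang and Yan \cite{HWY} proved \eqref{harm} for $n\geq3$, $p=\frac{2(n-1)}{n-2}$ and $q=\frac{2n}{n-2}$, as an analogue of Carleman's inequality \cite{Car}. Chen \cite{Chen} extended their result to \eqref{chen}, and he derived an exponential inequality in the limit $a\to2-n$. The optimizers of that limit were studied by Tian \cite{Tian} and by Z.~Chen, Gui and Zhang \cite{CGZ}, whose weighted Carleman inequality uses the measures $\mu_{2-n,\beta}$. After work of Dou and Zhu \cite{DZ} and of Dou, Guo and Zhu \cite{DGZ}, Gluck \cite{Gl} treated a two-parameter family of kernels. His theorem contains the case $p=p_*$ of \eqref{main} for a range of $\beta$. Sharp stability at the conformal exponents is due to Frank, Peteranderl and Read \cite{FPR} and to Yang and Zhang \cite{YZ}.

The closest result away from the conformal exponents is also in \cite{Gl}, where moving planes show that constants are optimal in \eqref{leb} for $p_*<p<q<q_*$. For $p<p_*$ the conformal weights on the ball and on the sphere have opposite monotonicity, so that argument does not apply. The case $p>p_*$ of Theorem 1 is a short consequence of the case $p=p_*$. Our main contribution is the range $p<p_*$.

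The proof differentiates distribution functions, in the manner of Nicola and Tilli \cite{NT} and Kulikov \cite{Ku}. Kalaj \cite{Ka} carried this method to the real hyperbolic ball. Those papers use the classical isoperimetric inequality, while non-conformal exponents lead to a radial density. Centered balls are isoperimetric for radial log-convex densities by the theorems of Chambers \cite{Cha} in $\mathbf R^n$ and of Silini \cite{Si} in hyperbolic space. We need a stronger inequality, Lemma 3, which gives the sharp cost of moving a set away from the center. As in \cite{Cha,Si} we symmetrize and study a generating curve. The curve is then controlled by one monotone quantity, a modification of the classical first integral for rotational hypersurfaces of constant mean curvature.

\textbf{Remark 1.} Take $n=3$ and $p=2$ in \eqref{harm}. Interpolation between $L^1$ and the inequality of \cite{HWY} gives $q\leq9/4$, whereas the exact range is $q\leq8/3$. In the plane $p_*=\infty$, and interpolation gives only $q\leq p$.

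\textbf{Remark 2.} Beckner \cite{Be} proved that the harmonic extension, restricted to the sphere $|x|=r$, is a contraction from $L^p$ to $L^q$ if and only if $r^2(q-1)\leq p-1$. The second condition in \eqref{harmrange} is this one with $r^2$ replaced by its mean value $\frac n{n+2}$ over $B_n$. It cannot be obtained by integrating Beckner's inequality, which fails for $r$ near $1$ whenever $q>p$.

\section{\textbf{Proof of Theorem 1}}

Give $B_n$ the hyperbolic metric $4(1-|x|^2)^{-2}|dx|^2$. The symbols $\nabla$, $\mathrm{div}$, $\Delta$, $\vol$ and the surface integrals below refer to this metric. Let $t$ be the distance to the origin, and write
$$r=|x|=\tanh\frac t2,\qquad S=\sinh t,\qquad C=\cosh t,\qquad \tau=\log r.$$
A subscript $t$ denotes $d/dt$, and \emph{a prime denotes} $d/d\tau=S\,d/dt$. Thus $S'=SC$ and $C'=S^2$.

The kernel $K(x,\xi)=(1-|x|^2)|x-\xi|^{-2}$ satisfies $\Delta K^\alpha=\alpha(\alpha-m)K^\alpha$. Put
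$$U_f=\int_{\partial B_n}K^sf\,d\xi,\qquad \varphi_\alpha=\int_{\partial B_n}K^\alpha d\xi,\qquad\varphi=\varphi_s.$$
Then $\Delta U_f=-sb\,U_f$, $\widetilde P_af=c_{n,a}(1-r^2)^{-b}U_f$ and $Q_af=U_f/\varphi$. Since $2s>m$, the kernel of $Q_a$ is an approximate identity. So for continuous $f$ the function $Q_af$ extends continuously to $\overline{B_n}$, with boundary values $f$. Define
\begin{equation}\label{lambda}
\lambda(t)=\frac{s}{S^m\varphi}\int_0^tS^m\varphi\,dt,\qquad\Theta(t)=\int_0^t\lambda\,dt .
\end{equation}
The function $\lambda$ is odd and analytic in $t$, so $\Theta$ and $\lambda^2$ are analytic on $B_n$.

\begin{lemma}
Let $2-n\leq a<1$. Then $\varphi=e^{-b\Theta}$, $\rho_a=e^{-\Theta}$ and $Q_a\xi_1=\lambda x_1/r$. The function $\lambda$ increases from $0$ to $1$, with $\lambda_t>0$, and
\begin{gather}
\lambda_t=s+b\lambda^2-m\lambda\coth t,\label{ric}\\
\mathrm{div}(e^{k\Theta}\nabla\Theta)=\big(s+(b+k)\lambda^2\big)e^{k\Theta}\qquad(k\in\mathbf R).\label{div}
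\end{gather}
If $a=0$ then $\lambda=r$. If $a>0$ then $b\lambda\geq\frac{n-2}2r$.
\end{lemma}

\emph{Proof of Lemma 1.} Integrating $(S^m\varphi_t)_t=-sbS^m\varphi$ gives $\varphi_t=-b\lambda\varphi$. This yields $\varphi=e^{-b\Theta}$, \eqref{ric} and \eqref{div}. For $b>0$ we get $\rho_a=\varphi^{1/b}=e^{-\Theta}$, and the case $b=0$ follows because $\Theta$ is continuous in $a$.

Differentiating $(\varphi\lambda)_t+m\varphi\lambda\coth t=s\varphi$ shows that $\varphi\lambda x_1/r$ solves $\Delta U=-sbU$. The function $U_{\xi_1}$ is also a solution of the form (radial function)$\cdot x_1/r$. The two radial factors are regular solutions of the same ordinary differential equation, and both have slope $s/n$ at $t=0$. Hence they agree. So $Q_a\xi_1=\lambda x_1/r$, which shows that $\lambda\to1$ at infinity and that $\lambda=r$ if $a=0$. By \eqref{ric}, $\lambda_{tt}=m\lambda/S^2>0$ wherever $\lambda_t=0$. Since $\lambda_t(0)>0$, the derivative $\lambda_t$ has no zero.

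Finally, $g=b\lambda$ solves $(S^mg)_t=S^m(sb+g^2)$, and $4sb=n(n-2)+a(2-a)$. For $a=0$ this function is $g_0=\frac{n-2}2r$. For $a>0$ we obtain $(S^m(g-g_0))_t\geq(g+g_0)S^m(g-g_0)$, so $g\geq g_0$. \qed

\begin{lemma}
Let $2-n\leq a\leq0$ and $N=\lambda'/\lambda$.
\begin{enumerate}
\item[(i)] We have $1/C\leq N\leq1$ and $N'\leq0$. The quotient $\lambda/r$ is nonincreasing and at least $1$. It is strictly greater than $1$ if $a<0$.
\item[(ii)] The function $\psi$ on $[1,\infty)$ given by $\psi(\coth t)=1/\lambda(t)$ and $\psi(1)=1$ is increasing and concave. Its slope at $\coth t$ is $NS/\lambda$.
\end{enumerate}
\end{lemma}

\emph{Proof of Lemma 2.} The formula for the slope is the chain rule. If $a=0$, then $N=1$ and $\psi(\omega)=\omega+\sqrt{\omega^2-1}$, and all claims are clear. Let $a<0$. From \eqref{ric},
$$\lambda=\frac{st}n\Big(1+\frac{bs/n-m/3}{n+2}t^2+O(t^4)\Big),\qquad N=1-\epsilon t^2+O(t^4),$$
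where $\epsilon=\frac{a(a-2)}{2n(n+2)}\in(0,\frac12)$. Also $N=S(s/\lambda+b\lambda)-mC$. Setting $F=S(s/\lambda-b\lambda)-C$ and differentiating, we find
$$N'=m-NF,\qquad F'=CF+1-N^2-mCN,$$
and therefore
\begin{equation}\label{N2}
N''=(C-F)N'-(1-N^2)(mC+N).
\end{equation}
For small $t$ we have $N<1$ and $N'<0$. At a first zero of $N'$ we would have $N<1$, hence $N''<0$ by \eqref{N2}, which is impossible. So $N'<0$ and $N<1$ for all $t>0$. Since $(\log(\lambda/r))'=N-1$, the quotient $\lambda/r$ decreases strictly to $1$.

Now let $R=N'+N(C-N)$. Using \eqref{N2} and $F=(m-N')/N$ we get
\begin{align*}
(CN-1)'&=CR+N(CN-1),\\
R'&=\frac{R-m}{N}R+(m+2)N(CN-1).
\end{align*}
Both $R$ and $CN-1$ equal $(\frac12-\epsilon)t^2+O(t^4)$. As long as both are positive, $CN-1$ increases and $R'\geq-mR/N$. So both stay positive, which completes (i). Moreover $(\log(NS/\lambda))'=R/N>0$, while $\coth t$ is decreasing. This proves (ii). \qed

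\medskip
Fix $k\geq0$. For a hyperbolically bounded set $E$ of finite perimeter, with reduced boundary $\partial^*E$, define
$$V(E)=\int_Ee^{k\Theta}d\vol,\qquad A(E)=\int_{\partial^*E}e^{k\Theta},\qquad M(E)=\int_E\lambda^2e^{k\Theta}d\vol .$$
For $v>0$ let $\{t<\bar t\}$ be the centered ball with $V=v$. A bar denotes the value of a quantity for this ball, or at $t=\bar t$. Thus $\bar A,\bar M,\bar\lambda,\bar r,\dots$ are functions of $v$. Since $\lambda$ is increasing, $M(E)\geq\bar M$ whenever $V(E)=v$.

\begin{lemma}
Let $2-n\leq a\leq0$ and $k\geq0$. If $V(E)=v>0$, then
\begin{equation}\label{iso}
A(E)^2\geq\bar A^2+\frac{k\bar A}{\bar\lambda}\big(M(E)-\bar M\big).
\end{equation}
\end{lemma}

We use two known facts about Euclidean perimeter.

\emph{Symmetrization} (see \cite{MP}). Replace the intersection of a set with each centered sphere by the cap of equal area centered on the positive $x_1$-axis. This does not increase the perimeter weighted by a smooth positive radial density.

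\emph{Regularity} (Tamanini \cite{Ta}). Suppose that $\mathrm{Per}(E;W)\leq\mathrm{Per}(F;W)+c\epsilon^n$ whenever $W$ is a ball of sufficiently small radius $\epsilon$ and $E\triangle F\Subset W$. Then, after a change of $E$ on a null set, $\partial E$ is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $n-8$, which is empty for $n\le7$. The blow-ups at a boundary point are perimeter minimizing cones, and the point is regular if one of them is a half-space.

\medskip
\emph{Proof of Lemma 3.} For $k=0$ this is the isoperimetric inequality of hyperbolic space. Let $k>0$, and let $\Gamma(v,M)$ be the square root of the right side of \eqref{iso}. By \eqref{div} we have $\bar\lambda\bar A=sv+(b+k)\bar M$, so
$$\Gamma(v,M)^2=(\bar A/\bar\lambda)(sv+b\bar M+kM).$$
Thus $\Gamma$ is smooth for $v>0$, $M\geq0$, and it tends to $0$ as $v\to0$ with $M\leq v$.

Suppose that \eqref{iso} fails for some subset of $\mathcal B=\{t<T\}$. By compactness and lower semicontinuity, $A-\Gamma(V,M)$ attains a negative minimum over the subsets of $\mathcal B$, at some set $E$. Then $V(E)>0$, and $E$ is not a centered ball. Symmetrization preserves $V$ and $M$, so we may assume that $E$ is symmetrized.

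\emph{Step 1. Regularity.} The field $e^{k\Theta}\nabla t$ has positive divergence, so $A(F\cap\mathcal B)\leq A(F)$ for bounded $F$. Comparing $E$ with $F\cap\mathcal B$ gives $A(E)\leq A(F)+c|E\triangle F|$ for small perturbations $F$ of $E$. As $A$ is a Euclidean perimeter with smooth positive density, the regularity theorem applies.

The singular set is invariant under rotations about the axis. An orbit off the axis has dimension $n-2$, so the singular set lies on the axis. A blow-up at a singular point would be a minimizing cone of revolution, regular off the axis for the same reason. A circular cone has zero mean curvature only if it is a hyperplane. So there are no singular points, and $\partial E$ is a compact $C^{1,\alpha}$ hypersurface. In $\{t<T\}$ it solves the Euler--Lagrange equation, and so it is smooth there.

\emph{Step 2. The Euler--Lagrange equation.} Evaluate $\Gamma$ and its partial derivatives at $(V(E),M(E))$, and define three constants by
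$$z=\Gamma/\bar A\geq1,\qquad \ell=z\bar\lambda,\qquad m\omega=\Gamma_v-k\ell/2 .$$
Then $\Gamma_M=k/(2\ell)$. Let $\nu\in[-1,1]$ be the radial component of the outer unit normal. The hyperbolic mean curvature (the sum of the principal curvatures) equals $\Gamma_v+\Gamma_M\lambda^2-k\lambda\nu$. The hyperbolic metric is $S^2$ times the cylinder metric $d\tau^2+g_{\partial B_n}$. Hence the mean curvature $H$ in the cylinder metric satisfies, for $0<t<T$,
\begin{equation}\label{EL}
H+mC\nu=S\Big(m\omega+k\,\frac{\lambda^2-2\lambda\ell\nu+\ell^2}{2\ell}\Big).
\end{equation}
We claim that
\begin{equation}\label{mult}
\omega\geq1\qquad\text{and}\qquad\frac{\lambda}{\ell}\leq1+N(S\omega-C)\quad\text{for all }t>0 .
\end{equation}
We have $\bar t_v=1/\bar A$, $\bar A_v=m\coth\bar t+k\bar\lambda$ and $\bar M_v=\bar\lambda^2$. Differentiating the right side of \eqref{iso} in $v$ gives
$$2z\Gamma_v=(z^2+1)m\coth\bar t+z^2k\bar\lambda-(z^2-1)\bar N/\bar S .$$
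Since $\bar N\leq1\leq m$ and $z\geq1$, it follows that
$$\omega\geq\frac{z^2(\bar C-1)+\bar C+1}{2z\bar S}=\frac12\Big(z\bar r+\frac1{z\bar r}\Big)\geq1.$$
If $z\bar r\geq1$, then $\ell\geq z\bar r\geq1$, so $1/\ell\leq1\leq\psi(\omega)$. If $z\bar r<1$, define $t_1$ by $\tanh(t_1/2)=z\bar r$. Then $\omega\geq\coth t_1$, and $\lambda(t_1)\leq z\bar\lambda=\ell$ because $\lambda/r$ is nonincreasing. So again $1/\ell\leq\psi(\omega)$. By Lemma 2(ii), $\psi$ lies below its tangent at $\coth t$, that is,
$$\psi(\omega)\leq\frac1\lambda+\frac{NS}\lambda(\omega-\coth t).$$
This proves \eqref{mult}.

\emph{Step 3. The generating curve.} Let $\vartheta\in[0,\pi]$ be the angle with the positive $x_1$-axis. The indicator of $E$ is nonincreasing in $\vartheta$. So off the axis the outer unit normal for the cylinder metric is $\nu\partial_\tau+\sigma\partial_\vartheta$, with $\sigma=\sqrt{1-\nu^2}\geq0$.

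If $\sigma\equiv0$, then $\partial E$ is a finite union of centered spheres. On these $H=0$, so \eqref{EL} excludes $\nu=-1$, and $E$ is a centered ball. This has been ruled out.

Hence the curve generating $\partial E$ contains a maximal open arc on which $0<\vartheta<\pi$ and $\sigma>0$. The arc lies in $\{t<T\}$, because $\nu=1$ where $\partial E$ touches $\partial\mathcal B$. It is parametrized by $\tau\in(\tau_-,\tau_+)$, where $\tau_-=-\infty$ is allowed, and $\vartheta'=-\nu/\sigma$. On the arc put
$$\kappa_1=\nu',\qquad\kappa_2=\sigma\cot\vartheta,\qquad\delta=\kappa_1-\kappa_2,\qquad w=\sin^m\vartheta,\qquad L=kS\lambda .$$
Then $H=\kappa_1+(m-1)\kappa_2$. Thus $m\kappa_2=H-\delta$ and $m\kappa_1=H+(m-1)\delta$. Differentiating the definitions and \eqref{EL} gives
\begin{gather*}
\kappa_2'=\nu+\frac{\delta w'}{mw},\qquad\qquad\frac{\sigma^2w'}{w}=-m\nu\kappa_2,\\
H'=CH+m\nu-(mC+L)\kappa_1+LN\Big(\frac\lambda\ell-\nu\Big).
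\end{gather*}
Consequently
\begin{align}
\frac{(w\delta)'}w&=H'-m\nu=LN\Big(\frac\lambda\ell-\nu\Big)-\frac{LH}m-\frac{m-1}m(mC+L)\delta,\label{d1}\\
\frac{(w\sigma^2)'}w&=-\nu(m\kappa_2+2\kappa_1)=-\frac\nu m\big((m+2)H+(m-2)\delta\big).\label{d2}
\end{align}

\emph{Step 4. A monotone quantity.} Define
$$\gamma=1-N^2\in[0,1),\qquad\eta=\frac{L\gamma}{m+2},\qquad Z=w(\delta-\eta\sigma^2),$$
$$G=\frac{m-1}m(mC+L)-\frac{m-2}m\eta\nu .$$
By \eqref{d1} and \eqref{d2},
\begin{equation}\label{Z}
\frac{Z'+GZ}w=LN\Big(\frac\lambda\ell-\nu\Big)-L(1-\gamma\nu)\frac Hm-(\eta'+G\eta)\sigma^2 .
\end{equation}
If $m=1$, then $a=0$ and $\gamma=\eta=G=0$. If $m\geq2$, then $G\geq(m-1)C$. Also $\eta/S$ is nondecreasing by Lemma 2(i), which means $\eta'\geq C\eta$. In both cases
$$G\geq0,\qquad \eta'+G\eta\geq mC\eta\geq\tfrac12L\gamma C .$$
Since $\nu<1$ on the arc, \eqref{EL} gives $H/m>S\omega-C\nu$. Inserting these bounds in \eqref{Z}, we obtain
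\begin{align*}
\frac{Z'+GZ}{Lw}&<N\Big(\frac\lambda\ell-\nu\Big)-(1-\gamma\nu)(S\omega-C\nu)-\frac12\gamma C(1-\nu^2)\\
&=N\Big[\frac\lambda\ell-1-N(S\omega-C)\Big]+(1-\nu)\Big[N-C-\gamma S\omega+\frac{1+\nu}2\gamma C\Big].
\end{align*}
The first bracket is nonpositive by \eqref{mult}. The second is at most $N-C+\gamma C=N(1-CN)$, which is nonpositive by Lemma 2(i). So, for a fixed $\tau_0\in(\tau_-,\tau_+)$,
\begin{equation}\label{dec}
Z(\tau)\exp\int_{\tau_0}^\tau G\,d\tau\quad\text{is strictly decreasing on }(\tau_-,\tau_+).
\end{equation}

\emph{Step 5. The ends of the arc.} By \eqref{EL}, $H$ extends continuously to both ends. There are four kinds of end.
\begin{enumerate}
\item[(a)] The end is a point of the axis other than the origin. The normal there is parallel to the axis, so $\sigma\to0$. Since $w\delta=wH-m\sigma\cos\vartheta\sin^{m-1}\vartheta$, we get $Z\to0$.
\item[(b)] The end is the origin. The Euclidean normal there is parallel to the axis, so $\vartheta\to\pi/2$ and $\nu\to0$. Then $\kappa_2$, $H$ and $\eta$ tend to $0$, and so does $Z$.
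\item[(c)] The end is off the axis, with $t<T$. The smooth function $\sigma\geq0$ on the generating curve vanishes there, so its derivative along the curve vanishes too. Hence $\kappa_1=\kappa_2=0$ there, and $Z\to0$.
\item[(d)] The end is off the axis, with $t=T$. This can happen only at $\tau_+$, and then $\nu\to1$ and $\kappa_2\to0$. So $\nu'=H-(m-1)\kappa_2$ has a limit, which is nonnegative because $\nu<1$ on the arc. Hence $\lim Z\geq0$.
\end{enumerate}
Since $G$ is bounded and nonnegative, the function in \eqref{dec} tends to $0$ at $\tau_-$ and has a nonnegative limit at $\tau_+$. This is a contradiction. \qed

\medskip
We return to the full range $2-n\leq a<1$. A hat marks the objects that belong to the parameter $\hat a=\min\{a,0\}$. So hats may be ignored if $a\leq0$. If $a\geq0$, then $\hat\lambda=r$ and $e^{-\hat\Theta}=1-r^2$. In all cases $s\leq\hat s$, and $b\lambda\geq\hat b\hat\lambda$ by Lemma 1.

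\begin{lemma}
Let $2-n\leq a<1$ and $1<p<\infty$, with $p\leq p_*$. Define $k\geq0$ by $p=\frac{m+k}{b+k}$, and put
$$Y_f=e^{-k\hat\Theta}U_f,\qquad dV=e^{k\hat\Theta}d\vol .$$
If $\|f\|_p=1$, then
\begin{equation}\label{dist}
V(|Y_f|>y)\leq V(Y_1>y)\qquad\text{for all }y>0 .
\end{equation}
If equality holds for all $y$, then $f$ is constant when $k>0$, and $f=c|\xi-x_0|^{-2b}$ for some $x_0\in B_n$ when $k=0$.
\end{lemma}

\emph{Proof of Lemma 4.} We use $A$, $M$ and Lemma 3 with the parameter $\hat a$. First let $f$ be continuous and positive. Then $Y=Y_f$ is positive and analytic, and it tends to $0$ at infinity because $b+k>0$. Its level sets have measure zero, and it has finitely many critical values on each compact set \cite{SS}. So the inverse $y(v)$ of the function $v=V(Y>y)$ is continuous on $[0,\infty)$, and it is $C^1$ off a locally finite set. Put
$$J(v)=\frac1{y(v)}\int_0^vy\,dv .$$

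Let $y=y(v)$ be a regular value, and let $E=\{Y>y\}$, with outer unit normal $\mathbf n$. Then $\int_EU_f\,d\vol=\int_EY\,dV=yJ$. Integrating $\Delta U_f=-sbU_f$ over $E$ gives
$$\int_{\partial E}e^{k\hat\Theta}|\nabla Y|=y(sbJ+kD),\qquad D=\int_{\partial E}e^{k\hat\Theta}\partial_{\mathbf n}\hat\Theta=\hat sv+(\hat b+k)M(E),$$
where we used \eqref{div}. By the coarea formula, $-1/y_v=\int_{\partial E}e^{k\hat\Theta}|\nabla Y|^{-1}$. The Cauchy--Schwarz inequality now gives
$$-\frac{y_v}y\leq\frac{sbJ+kD}{A(E)^2}.$$
For the centered ball, $\bar D=\hat\lambda(\bar t)\bar A$. Let $z^2=1+k(M(E)-\bar M)/\bar D\geq1$. Lemma 3 says that $A(E)\geq z\bar A$, and
$$sbJ+kD=sbJ+(z^2-1)\hat b\bar D+z^2k\bar D\leq z^2\big(\max\{sbJ,\hat b\bar D\}+k\bar D\big).$$
Setting $\Psi(v,J)=(\max\{sbJ,\hat b\bar D\}+k\bar D)/\bar A^2$, we arrive at
\begin{equation}\label{ode}
-\frac{y_v}y\leq\Psi(v,J),\qquad J_v=1-\frac{y_v}{y}J\leq1+J\Psi(v,J).
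\end{equation}

Let $y_1$ and $J_1$ be the corresponding functions for $f=1$. The function $Y_1$ is radial and decreasing, and $sbJ_1=b\lambda(\bar t)\bar A\geq\hat b\bar D$. So $y_1$ and $J_1$ satisfy \eqref{ode} with equality.

As $v\to0$, the quantities $J$, $J_1$ and $\bar D$ are $O(v)$, while $\bar A^2$ is comparable to $v^{2-2/n}$. Hence the Lipschitz constant of $j\mapsto j\Psi(v,j)$ between $J$ and $J_1$ is $O(v^{-1+2/n})$, which is integrable at $0$. Gronwall's inequality gives $J\leq J_1$ on $(0,\infty)$. Since $\Psi$ is nondecreasing in $J$, the first part of \eqref{ode} shows that $y/y_1$ is nondecreasing in $v$.

As $t\to\infty$, the logarithmic $t$-derivatives of $Y_1$ and of the $V$-measure of the centered ball of radius $t$ tend to $-(b+k)$ and $m+k$. Therefore $V(Y_1>y/c)/V(Y_1>y)\to c^p$ as $y\to0$, locally uniformly in $c>0$. Also $Y_f/Y_1=Q_af$ tends to $f$ uniformly at the boundary. Integration in polar coordinates gives
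$$\lim_{y\to0}\frac{V(Y_f>y)}{V(Y_1>y)}=\int_{\partial B_n}f^p\,d\xi=1.$$
If $y/y_1$ takes the value $c$ somewhere, then by monotonicity $V(Y_f>y)\geq V(Y_1>y/c)$ for all small $y$. So $c\leq1$, and \eqref{dist} follows. For general $f$, use $|Y_f|\leq Y_{|f|}$, approximate $|f|$ in $L^p$ by positive continuous functions of norm one, and apply Fatou's lemma.

Now suppose that equality holds for all $y$. Then $\sup|Y_f|=Y_1(0)=1$. The exponent conjugate to $p$ is $(m+k)/s$, so H\"older's inequality gives
\begin{equation}\label{point}
|Y_f|\leq e^{-k\hat\Theta}\varphi_{m+k}^{s/(m+k)}\|f\|_p .
\end{equation}
Let $k>0$. The function $\varphi_{m+k}$ solves $\Delta\varphi_{m+k}=k(m+k)\varphi_{m+k}$, so it is increasing, while $\hat\varphi$ is nonincreasing. By \eqref{lambda},
$$\frac s{m+k}(\log\varphi_{m+k})_t<\frac{ks}{S^m}\int_0^tS^m\,dt\leq k\hat\lambda .$$
So the right side of \eqref{point} decreases strictly from $1$. This forces $|\int f\,d\xi|=|Y_f(0)|=1=\|f\|_p$, and $f$ is constant.

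Let $k=0$. Then \eqref{point} reads $|Y_f|\leq\|f\|_p$. By density of the continuous functions, $Y_f$ tends to $0$ at infinity. So $|Y_f(x_0)|=1$ for some $x_0$, and equality in H\"older's inequality gives $f=\pm K(x_0,\cdot)^b$. \qed

\medskip
\emph{Proof of Theorem 1.} Write $\mu=\mu_{a,\beta}$. By Lemma 1 it is proportional to $e^{-(m+\beta)\Theta}d\vol$, and $\Theta=t+o(t)$ at infinity.

We first prove necessity, for all $a$ and $p$. Let $f$ be the indicator of the cap of radius $\epsilon$ about a point $\xi_0$. On the Euclidean ball of radius $\epsilon/2$ about $(1-\epsilon)\xi_0$, the function $Q_af$ is bounded below by a positive constant independent of $\epsilon$. This ball has $\mu$-measure $\epsilon^{m+\beta+o(1)}$. So \eqref{main} requires $q\leq p(m+\beta)/m$.

Next, integrating \eqref{div} with $k=-(m+\beta)$ gives
\begin{equation}\label{mean}
\int\lambda^2d\mu=\frac s{s+\beta}.
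\end{equation}
For $f=1+\epsilon\xi_1$ and any radial probability measure $\widetilde\mu$, Lemma 1 gives
\begin{equation}\label{second}
\|Q_af\|_{L^q(\widetilde\mu)}-\|f\|_p=\frac{\epsilon^2}{2n}\Big((q-1)\int\lambda^2d\widetilde\mu-(p-1)\Big)+o(\epsilon^2).
\end{equation}
So \eqref{main} also requires $q-1\leq(p-1)(s+\beta)/s$. The two conditions together say that $q\leq q(p,\beta)$.

For sufficiency, let first $q=q(p,\beta)$ and $p\leq p_*$, and take $k$ as in Lemma 4. By hypothesis $a\leq0$ or $k=0$, so $k\hat\Theta=k\Theta$. Since $q=\frac{m+\beta+k}{b+k}$,
$$|Y_f|^q\,dV=|Q_af|^qe^{-(m+\beta)\Theta}d\vol .$$
Integrating \eqref{dist} against $qy^{q-1}dy$ proves \eqref{main}, and Lemma 4 shows that an optimizer has the stated form. Conversely, let $p=p_*$ and $f=K(x_0,\cdot)^b$. Conformal invariance gives $\|f\|_p=1$ and $U_f=\varphi(\mathrm{dist}(\cdot,x_0))$, so $f$ is an optimizer.

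If $q=q(p,\beta)$ and $p>p_*$, put $\alpha=p/p_*>1$, so that $q=\alpha q(p_*,\beta)$. By Jensen's inequality, $|Q_af|^\alpha\leq Q_a(|f|^\alpha)$, strictly unless $f$ is constant. Now apply the case $p=p_*$ to $|f|^\alpha$.

If $q<q(p,\beta)$, then \eqref{main} follows from H\"older's inequality. Equality forces $|Q_af|\equiv\|f\|_p$. At the origin this says $|\int f\,d\xi|=\|f\|_p$, so $f$ is constant. \qed

\section{\textbf{Proof of Theorem 2}}

Suppose first that $a\geq0$ and $q\leq q_*$. Choose $p_0\in(1,p_*]$ with $q(p_0,1)=q$, and note that $p_0\leq p$. Apply Lemma 4 with the exponent $p_0$. Here $e^{-\hat\Theta}=1-r^2$ and $q=\frac{n+k}{b+k}$, so
$$|Y_f|^q\,dV=c\,|\widetilde P_af|^q(1-r^2)^{(b+k)q-k-n}dx=c\,|\widetilde P_af|^q\,dx,$$
with $c$ independent of $f$. Therefore
$$\|\widetilde P_af\|_{L^q(B_n)}\leq\|h_a\|_{L^q(B_n)}\|f\|_{p_0}\leq\|h_a\|_{L^q(B_n)}\|f\|_{p}.$$
Assume that equality holds. If $p_0<p_*$, then $f$ is constant by Lemma 4. If $p_0=p_*<p$, then $f=c|\xi-x_0|^{-2b}$ and $|f|$ is constant, so again $f$ is constant.

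Suppose next that $a\leq0$ and $q\geq q_*$. We have $(\log h_a)_t=b(r-\lambda)$. By Lemma 2, $h_a$ is radially nonincreasing, and it is strictly decreasing if $a<0$. The function $Q_af$ solves $\mathrm{div}(\varphi^2\nabla Q_af)=0$. So $|Q_af|^q$ is a subsolution of this equation, and its spherical means are nondecreasing. Chebyshev's integral inequality gives
$$\int|Q_af|^qh_a^{q-q_*}d\mu_{a,1}\leq\int h_a^{q-q_*}d\mu_{a,1}\int|Q_af|^qd\mu_{a,1}.$$
Since $\mu_{a,1}$ is proportional to $h_a^{q_*}dx$, Theorem 1 now gives \eqref{leb} and its equality cases.

Finally let $a<0$, $p<p_*$ and $q=q(p,1)$, so that $q<q_*$. Let $\widetilde\mu$ be the probability measure proportional to $h_a^qdx$. Its density with respect to $\mu_{a,1}$ is strictly increasing in $r$, and so is $\lambda^2$. By Chebyshev's inequality and \eqref{mean},
$$\int\lambda^2d\widetilde\mu>\frac s{s+1}=\frac{p-1}{q-1}.$$
By \eqref{second}, the function $1+\epsilon\xi_1$ violates \eqref{leb} for small $\epsilon\neq0$. \qed

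\medskip
\textbf{Remark 3.} For $0<a<1$ the expansion in the proof of Lemma 2 gives $N>1$ near the origin, so the proof of Lemma 3 does not apply to the density $e^{k\Theta}$. This is why Lemma 4 uses the harmonic density in that case, and why we obtain \eqref{leb} there rather than \eqref{main}.

\section{\textbf{Proof of Corollary 1}}

Take $a=0$ and $\beta=1$ in Theorem 1. Then $Q_0$ is the harmonic extension, $\mu_{0,1}$ is normalized Lebesgue measure, and $q(p,1)$ is the right side of \eqref{harmrange}. This gives \eqref{harm} in the stated range. Conversely, if \eqref{harm} holds for continuous boundary values, then it extends to $L^p$ by density and Fatou's lemma, so \eqref{harmrange} is necessary. A nonnegative subharmonic function lies below the harmonic extension of its boundary values, so it satisfies \eqref{harm} as well. \qed

\medskip
\textbf{Remark 4.} The exponential inequalities of \cite[Theorem 2]{Chen} and \cite{CGZ} are the limit $p\to\infty$ of Theorem 1 with $a=2-n$. Take $f=e^{mF/p}$, and use $Q_af\geq e^{mQ_aF/p}$ and $q(p,\beta)/p\to(m+\beta)/m$. Fatou's lemma gives
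$$\|e^{Q_{2-n}F}\|_{L^{n-1+\beta}(\mu_{2-n,\beta})}\leq\|e^F\|_{n-1}$$
for integrable $F$. For $n=2$ and $\beta=1$ this is Carleman's inequality.

\end{document}
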